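\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Bif}{\operatorname{Bif}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Density of carpet parameters]{An elementary proof of the density of Sierpi\'nski carpet parameters in transcendental entire families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su and Yang showed that, in certain families of entire functions with one active critical value, every bifurcation parameter is a limit of bifurcation parameters with Sierpi\'nski carpet Julia sets. Their proof rests on the universality of the Mandelbrot set and on the local connectivity theorem for geometrically finite entire functions. We give a proof which needs neither. The parameters come from the theorems of Montel and Hurwitz, and the topology of the Julia sets from Koebe's one-quarter theorem.
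\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 37F44, 37F46}
\keywords{Sierpi\'nski carpet; bifurcation locus; entire function; shrinking lemma}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Remove from the sphere $\EC$ a sequence of Jordan domains whose closures are pairwise disjoint, whose spherical diameters tend to zero and whose union is dense. By Whyburn's theorem \cite{Why58}, what remains is a \emph{Sierpi\'nski carpet}. For an entire function $f$, we call the Julia set $J(f)$ a carpet when $J(f)\cup\{\infty\}$ is one.

Carpet Julia sets were discovered by Milnor and Tan Lei for rational maps \cite[Appendix F]{Mil93}, and by Morosawa for transcendental entire functions \cite{Mor99} (see also \cite{BM02}, \cite{BFR15}). Recently Su and Yang proved that they occur densely in the bifurcation loci of many entire families \cite[Theorem 1.3]{SY26}.

Their argument has two large inputs. The parameters are found in small copies of Multibrot sets. This uses the straightening theory of Douady and Hubbard \cite{DH85} and McMullen's universality theorem \cite{McM00}, as extended by Astorg, Benini and Fagella \cite{ABF26}. Local connectivity is then taken from Alhamed, Rempe and Sixsmith \cite[Corollary 1.10]{ARS22}, whose proof builds an expanding orbifold metric and modifies it near the parabolic points. In this paper both inputs are replaced by short direct arguments.

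\subsection{Main result}

We prove the theorem of Su and Yang in the following form. The terms are recalled in \S\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $\Lambda\subset\C$ be a domain, and let $(f_\lambda)_{\lambda\in\Lambda}$ be a natural family of transcendental entire functions with finitely many critical values and no finite asymptotic value. Assume that
\begin{enumerate}
\item the local degrees of $f_\lambda$ are bounded by a constant $D$;
\item there is exactly one active critical value $v_\lambda=f_\lambda(c_\lambda)$, where $c_\lambda$ is a marked critical point; and
\item the family satisfies one of the following:
\begin{itemize}
\item[\textup{(c1)}] every other critical value is preperiodic and belongs to $J(f_\lambda)$;
\item[\textup{(c2)}] there is just one other critical value $w_\lambda$, and it belongs to an invariant attracting or parabolic Fatou component $U_\lambda$.
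\end{itemize}
\end{enumerate}
Then $\{\lambda\in\Bif: J(f_\lambda)\text{ is a Sierpi\'nski carpet}\}$ is dense in the bifurcation locus $\Bif$.
\end{thm}

The statement in \cite{SY26} also asks that $c_\lambda$ not be persistently Picard exceptional. This is automatic when there are no asymptotic values.

The topological part of the proof is a count. We cut a path into small pieces and show that pulling back by a high iterate halves the number of pieces needed. It follows that the periodic Fatou components are bounded Jordan domains. In the parameter plane, Montel's theorem sends $c_\lambda$ onto a repelling cycle. In case (c2), a pigeonhole argument keeps this cycle off $\partial U_\lambda$, and this already gives a carpet. In case (c1) we perturb once more, and solve one equation in one variable to create a parabolic cycle whose basins have disjoint closures.

Several ideas are borrowed. Shrinking lemmas for pullbacks go back to \cite{Man93}, \cite{TY96}, \cite{LM97}, and to \cite{BM02} for entire functions. The covering condition in \S\ref{subsec:jordan} is Sierpi\'nski's property S, which Moore related to boundaries of domains \cite{Moo22}. The way disjointness is pulled back in \S\ref{subsec:carpet} is standard (compare \cite{Mil93}, \cite{SY26}). Step 2 of \S\ref{subsec:c2} imitates the stability of rays landing at repelling points \cite{DH84}, and the return map in \S\ref{subsec:c1} is the one studied in \cite{DH85}, \cite{EE85}, \cite{McM00}. Su and Yang remark, without proof, that Misiurewicz parameters can be used in case (c2).

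\medskip
The classical facts that we use are listed in \S\ref{sec:prelim}. A criterion for carpet Julia sets is proved in \S\ref{sec:carpet}, and parameters satisfying it are found in \S\ref{sec:density}.

\section{Finite type functions and their bifurcations}\label{sec:prelim}

In this section, we fix notation and collect standard facts. We write $\D_t=\{|\zeta|<t\}$ and $\D=\D_1$.

\subsection{Functions without asymptotic values}\label{subsec:facts}

Let $f$ be a transcendental entire function with finitely many critical values and no finite asymptotic value. Its iterates have the same properties. We denote by $F(f)$ the Fatou set, and by $\MP(f)$ the closure of the union of the forward orbits of the critical values.

\begin{itemize}
\item[(F1)] Let $\pi:\D\to V\subset\C$ be conformal, with no critical value in $V\setminus\{\pi(0)\}$. Then each component of $f^{-1}(V)$ has a Riemann map $\chi$ such that $f(\chi(\zeta))=\pi(\zeta^k)$ for some $k\geq1$.
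\item[(F2)] If $\D_R$ contains all critical values, then on each component of $f^{-1}(\{|z|>R\})$ we have $f=\exp\circ L$, where $L$ is a conformal map onto $\{\re u>\log R\}$.
\item[(F3)] $f$ takes every value in $\C$ infinitely often.
\item[(F4)] Every Fatou component is eventually mapped to an attracting component, a parabolic component or a Siegel disk. A cycle of the first two kinds consists of simply connected domains and contains a critical value. The boundary of a Siegel disk lies in $\MP(f)$.
\item[(F5)] $f^{\circ2}$ has infinitely many repelling fixed points.
\end{itemize}

Facts (F1) and (F2) express the classification of coverings of a punctured disk, and (F3) is Iversen's theorem. For (F4), see \cite{EL92} and \cite[\S4]{Ber93}. For (F5), the map $g=f^{\circ 2}$ has infinitely many fixed points \cite{Ros48}, and $zg'(z)/g(z)\to\infty$ as $g(z)\to\infty$ \cite[Lemma 1]{EL92}.

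\subsection{Active critical values}

A holomorphic family is \emph{natural} if $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$ for a fixed $f$ and quasiconformal homeomorphisms $\varphi_\lambda,\psi_\lambda$ of $\C$ which are holomorphic in $\lambda$. Thus critical points and critical values move holomorphically without collisions, and local degrees are constant. A critical value $s_\lambda$ is \emph{passive} at $\lambda_0$ if the functions $\lambda\mapsto f_\lambda^{\circ n}(s_\lambda)$ form a normal family near $\lambda_0$, and \emph{active} otherwise.

A parameter lies outside $\Bif$ if, near it, the Julia sets move by a holomorphic motion conjugating the dynamics. By the usual stability criterion, this happens exactly when all singular values are passive there (\cite[Theorem E]{ABF21}, compare \cite{EL92}). So in Theorem \ref{thm:main}, $\Bif$ is the set where $v_\lambda$ is active.

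\begin{lem}\label{lem:montel}
In the setting of Theorem \ref{thm:main}, let $W\subset\Lambda$ be a disk meeting $\Bif$. Suppose that two distinct repelling fixed points of $f_\lambda^{\circ2}$ move holomorphically over $W$. Then for one of them, say $q_\lambda$, and some $m\geq1$, the function $f_\lambda^{\circ m}(c_\lambda)-q_\lambda$ has an isolated zero $\lambda_*\in W\cap\Bif$.
\end{lem}

\begin{proof}
The functions $f_\lambda^{\circ m}(c_\lambda)$ do not form a normal family on $W$. Hence Montel's theorem gives a zero $\lambda_*$, and the difference cannot vanish identically. Suppose $v_\lambda$ were passive at $\lambda_*$. By equicontinuity, for all $\lambda$ near $\lambda_*$ the $f_\lambda^{\circ2}$-orbit of $f_\lambda^{\circ m}(c_\lambda)$ would stay close to the repelling point $q_\lambda$. This forces $f_\lambda^{\circ m}(c_\lambda)\equiv q_\lambda$, a contradiction.
\end{proof}

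\section{A criterion for carpet Julia sets}\label{sec:carpet}

In this section, we study a single function $f$ as in \S\ref{subsec:facts}, with local degrees at most $D$.

\begin{defi}[Admissible function]
We call $f$ \emph{admissible} if
\begin{enumerate}
\item it has invariant attracting or parabolic components $U_1,\dots,U_p$, where $p\geq1$, each containing exactly one critical value; and
\item the orbits of the other critical values form a finite set $P\subset J(f)\setminus E$, where $E$ is the set of fixed points to which the orbits in $U_1,\dots,U_p$ converge.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:criterion}
Let $f$ be admissible.
\begin{enumerate}
\item Each $U_i$ is a bounded Jordan domain.
\item If $\overline U_1,\dots,\overline U_p$ and $P$ are pairwise disjoint, then $J(f)$ is a Sierpi\'nski carpet.
\end{enumerate}
\end{thm}

Part (a) is a special case of \cite[Theorem 1.8]{ARS22}, which we do not use.

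\subsection{Shrinking of paths}

Let $f$ be admissible. The set $\MP(f)$ is compact and countable, and it can accumulate only on $E$. By (F4), every Fatou component is eventually mapped to some $U_i$. In particular, every orbit in the dense set $F(f)$ converges to a point of $E$.

For each parabolic point $a\in E$, choose a disk $B_a$ centered at $a$ whose closure contains no critical value and no other point of $E$. Let $\sigma_a$ be the branch of $f^{-1}$ on $B_a$ which fixes $a$. The only preimage of $a$ in the compact set $\MP(f)$ is $a$. Hence, for $B_a$ small,
\begin{equation}\label{eq:Ba}
\sigma_a(B_a)\text{ is the only component of }f^{-1}(B_a)\text{ which meets }\MP(f).
\end{equation}
Inside the concentric disk $\frac12B_a$ of half the radius, the flower theorem \cite[\S10]{Mil06} provides piecewise smooth attracting and repelling petals which, together with $a$, form a neighborhood of $a$. Let $\Sigma_a$ be the union of $\{a\}$ and the repelling petals. Then $\sigma_a(\Sigma_a)\subset\Sigma_a$, and $\sigma_a^{\circ j}\to a$ uniformly on $\Sigma_a$.

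Let $\Pi$ be the union of all these attracting petals and of small disks about the attracting points of $E$. It is open and forward invariant, it absorbs every orbit in $F(f)$, and it meets each $U_i$ in a Jordan domain. Put $X=\C\setminus\Pi$, so that $f^{-1}(X)\subset X$. After an affine conjugation, $X\subset\{|z|\geq4\}$.

The \emph{size} of a path $\gamma$ in $X$ is the hyperbolic diameter, in the right half-plane, of a continuous branch of $\log\gamma$. Size is subadditive under concatenation. The underlying metric is $|dz|/(|z|\log|z|)$, so
\begin{itemize}
\item the size is at least the spherical diameter;
\item a path of Euclidean diameter $\delta\leq1$ has size at most $\delta$; and
\item paths of bounded size which meet a given bounded set are uniformly bounded.
\end{itemize}

\begin{lem}[Shrinking]\label{lem:shrink}
There are $r\in(0,1)$ and a sequence $\varepsilon_n\to0$ in $(0,\infty]$ such that, if a path in $X$ has size at most $r$, then all its lifts under $f^{\circ n}$ have size at most $\varepsilon_n$.
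\end{lem}

\begin{proof}
\textit{Step 1. Univalent pullbacks.} Let $\chi_i:\D\to\C$ be univalent maps such that the sets $f^{\circ l_i}(\chi_i(\D))$ avoid a fixed neighborhood of $E$, and let $t_i\leq t<1$. We claim that \emph{if $l_i\to\infty$ or $t_i\to0$, then the sizes of paths in $X\cap\chi_i(\D_{t_i})$ tend to $0$.}

Fix $a\in E$. Each $\chi_i$ omits $a$, so Koebe's one-quarter theorem gives
\[
\left|\frac{\chi_i'(\zeta)}{\chi_i(\zeta)-a}\right|\leq\frac{4}{1-|\zeta|^2}.
\]
We may pass to subsequences. If $\chi_i(0)\to\infty$, then on $\D_t$ the functions $\log\chi_i$ have bounded oscillation and their real parts tend to $+\infty$. This gives the claim. Otherwise we may assume that $\chi_i$ converges locally uniformly to a holomorphic map $\chi$, and the claim is clear if $t_i\to0$ or $\chi$ is constant. If $\chi$ is not constant, then some $z\in F(f)$ lies in $\chi_i(\D)$ for all large $i$. The orbit of $z$ converges to $E$, which excludes $l_i\to\infty$.

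\medskip
\textit{Step 2. Three kinds of paths.} Take $R>4$ with $\MP(f)\subset\D_R$. For $x\in X\setminus E$, take a disk $B_x$ centered at $x$ with $\overline B_x\cap\MP(f)\subset\{x\}$. The compact set $X\cap\overline\D_{R^2}$ is covered by the flowers and finitely many of the disks $\frac12B_x$. So, if $r$ is small enough, every path $\gamma$ in $X$ of size at most $r$ satisfies one of the following:
\begin{itemize}
\item[(1)] $\gamma$ lies in one of these finitely many disks $\frac12B_x$;
\item[(2)] $|\log\gamma-u|<\frac14\re u$, where $u=\log\gamma(0)$ and $\re u>2\log R$;
\item[(3)] $\gamma$ lies in some $\Sigma_a$.
\end{itemize}
Consider a sequence of such paths $\gamma$, all of the same kind, and lifts $\widetilde\gamma$ under $f^{\circ n}$ with $n\to\infty$. It suffices to show that the size of $\widetilde\gamma$ tends to $0$ along a subsequence.

In case (1), apply (F1) to $f^{\circ n}$ and $B_x$. An orbit ending at $x$ cannot pass twice through critical points with the same image, for then $x$ would lie on a superattracting cycle. Hence $k\leq D^s$, where $s$ is the number of critical values of $f$. So $\widetilde\gamma\subset\chi(\D_t)$ with $t=2^{-1/D^s}$, and Step 1 applies with $l=n$.

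In case (2), apply (F2) to $f^{\circ n}$, choosing $L$ so that $L(\widetilde\gamma(0))=u$. Then $\widetilde\gamma\subset\chi(\D_{1/2})$, where $\chi(\zeta)=L^{-1}(u+\frac12\zeta\re u)$. Again Step 1 applies with $l=n$.

In case (3), let $j\leq n$ be the largest integer such that the first $j$ pullbacks of $\gamma$ are made by $\sigma_a$. If $j=n$, then $\widetilde\gamma\subset\sigma_a^{\circ n}(\Sigma_a)$, which shrinks to $a$. If $j<n$, then the next pullback lies in a component $B'\neq\sigma_a(B_a)$ of $f^{-1}(B_a)$. All such components avoid a fixed neighborhood of $E$. By \eqref{eq:Ba}, there is a univalent branch $\chi$ of $f^{-(n-j)}$ on $B_a$ with
\[
\widetilde\gamma\subset\chi(\sigma_a^{\circ j}(\Sigma_a))\subset\chi(\tfrac12B_a)
\quad\text{and}\quad f^{\circ(n-j-1)}(\chi(B_a))=B'.
\]
Along a subsequence, $j\to\infty$ or $n-j-1\to\infty$. Step 1 applies in both cases.
\end{proof}

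From now on, a path in $X$ is called \emph{small} if its size is at most $r$.

\subsection{Proof of Theorem \ref{thm:criterion}(a)}\label{subsec:jordan}

\begin{proof}
Let $U=U_i$. By (F1), $f:U\to U$ is a branched covering of degree at most $D$. The sets $K_n=U\cap f^{-n}(\overline\Pi)$ increase to $U$. Call a subset of $U$ \emph{tame} if, for every $\delta>0$, it is covered by finitely many subdomains of $U$ of Euclidean diameter less than $\delta$.

\medskip
\textit{Step 1. Each $K_n$ is tame.} This is clear for $n=0$, as $U\cap\Pi$ is a piecewise smooth Jordan domain. Cover $K_n$ by finitely many subdomains of diameter less than $\delta$. Their preimages in $U$ have finitely many components, which cover $K_{n+1}$. For small $\delta$ these components are bounded by (F1), so $K_{n+1}$ is bounded. Since $f$ is not constant on any nondegenerate continuum, the diameters of the components meeting $K_{n+1}$ tend to $0$ with $\delta$.

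\medskip
\textit{Step 2. $U$ is tame.} For $z\in U$, let $\kappa(z)$ be the least number of small paths in $U\cap X$ whose concatenation joins $z$ to $K_0$, with $\kappa=0$ on $K_0$. Fix $N\geq1$ with $\varepsilon_N\leq r/2$. Cover $K_N$ by finitely many subdomains of $U$ of diameter less than $r$, and join each of them to $K_0$ by a fixed path in $U$. Stopping all paths when they first meet $K_0$, we see that $\kappa$ is bounded on $K_N$, say by $C$.

Let $z\in U\setminus K_N$. An optimal path for $f^{\circ N}(z)$ lifts to a path from $z$ to $K_N$, in which any two consecutive pieces together form a small path. Therefore
\[
\kappa(z)\leq\tfrac12\big(\kappa(f^{\circ N}(z))+1\big)+C.
\]
By induction on $j$, we get $\kappa\leq2C+1$ on each $K_{jN}$, and hence on $U$. In particular, $U$ is bounded.

Lifting under $f^{\circ n}$, we now see that every point of $U\setminus K_n$ is joined to $K_n$ by a path in $U$ of size at most $(2C+1)\varepsilon_n$. Given $\delta$, these paths have Euclidean diameter less than $\delta$ once $n$ is large. Cover $K_n$ by finitely many subdomains of diameter less than $\delta$, and add to each of them all paths in $U$ of diameter less than $\delta$ which meet it. The resulting domains cover $U$ and have diameter at most $3\delta$.

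\medskip
\textit{Step 3. The boundary.} This step is classical. Let $\phi:\D\to U$ be conformal and $\zeta_0\in\partial\D$. By the length-area inequality, there are radii $r_k\downarrow0$ such that the crosscuts $\Gamma_k=\phi(\D\cap\{|\zeta-\zeta_0|=r_k\})$ have diameters tending to $0$. Suppose that all the domains $\Omega_k=\phi(\D\cap\{|\zeta-\zeta_0|<r_k\})$ have diameter greater than $3\delta>0$. For large $k$, pick $z_k\in\Omega_k$ at distance greater than $\delta$ from $\Gamma_k$. By Step 2, one subdomain of $U$ of diameter less than $\delta$ contains infinitely many $z_k$. It misses the corresponding $\Gamma_k$, so it lies in $\bigcap_k\Omega_k=\emptyset$, which is absurd. Hence $\phi$ extends continuously to $\overline\D$.

If $\phi$ identified two points of $\partial\D$, then the images of the two radii would form a Jordan curve in $\overline U$. As $\phi$ is not constant on any arc, this curve would surround a point of $\partial U\subset J(f)$. But the iterates of $f$ are uniformly bounded inside the curve, by the maximum principle. Thus $\partial U$ is a Jordan curve.
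\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}(b)}\label{subsec:carpet}

\begin{proof}
Let $V$ be a Fatou component which is a bounded Jordan domain. It contains at most one critical value. Its boundary contains none, being eventually mapped into some $\partial U_i$, which misses $P$. Apply (F1) to a Jordan domain containing $\overline V$ and no further critical value. We find that the components of $f^{-1}(V)$ are bounded Jordan domains with pairwise disjoint closures, and that they form a locally finite family in $\C$.

The \emph{generation} of a Fatou component is the least $n$ such that $f^{\circ n}$ maps it to some $U_i$. By part (a) and induction, all Fatou components are bounded Jordan domains, and each generation is locally finite in $\C$. Under iteration, two distinct components become either two distinct $U_i$ or two distinct preimages of one component. In both cases it follows that their closures are disjoint.

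Each $\partial U_i$ is a concatenation of at most $C'$ small paths, for some $C'$. If $V$ has generation $n\geq1$, then $f^{\circ n}:\partial V\to\partial U_i$ is a covering of degree at most $D$, since only the last step can have degree greater than one. By Lemma \ref{lem:shrink}, $\partial V$ has spherical diameter at most $DC'\varepsilon_n$. As $V$ misses $U_1$, the spherical diameter of $V$ also tends to $0$, uniformly as $n\to\infty$. Together with local finiteness, this shows that only finitely many Fatou components have spherical diameter above any given $\varepsilon>0$.

Finally, the bounded components of $F(f)$ have dense union, so there are infinitely many of them. Whyburn's theorem applies.
\end{proof}

\section{Density of carpet parameters}\label{sec:density}

In this section, we prove Theorem \ref{thm:main}. Let $W\subset\Lambda$ be a disk centered at a point of $\Bif$. We are free to shrink $W$, and must find a carpet parameter in $W\cap\Bif$.

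\subsection{Families with a fixed basin}\label{subsec:c2}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(c2)}]
\textit{Step 1. Counting fixed points.} By (F5), we may assume that $f_\lambda^{\circ2}$ has $D^2+3$ distinct repelling fixed points $q^j_\lambda$ moving holomorphically over $W$. Let $\MM$ be the set of $\lambda\in W\cap\Bif$ for which the orbit of $c_\lambda$ contains one of them. By Lemma \ref{lem:montel}, $\MM\neq\emptyset$.

For $\lambda\in\MM$ the function $f_\lambda$ is admissible, so $U_\lambda$ is a bounded Jordan domain. On $\overline U_\lambda$, the map $f_\lambda^{\circ2}$ is conjugate to a Blaschke product of degree at most $D^2$ which is not the identity. Hence
\[
I(\lambda)=\{j: q^j_\lambda\in\partial U_\lambda\}
\]
has at most $D^2+1$ elements. Choose $\lambda_1\in\MM$ for which $I(\lambda_1)$ has the most elements.

\medskip
\textit{Step 2. $I(\lambda)\supset I(\lambda_1)$ for $\lambda\in\MM$ near $\lambda_1$.} Since $w_\lambda$ is passive, the fixed point $a_\lambda=\lim f_\lambda^{\circ n}(w_\lambda)$ is holomorphic in $\lambda$. Its multiplier takes values in $\D\cup\{1\}$, so it is either always in $\D$ or always $1$. In the second case $f_{\lambda_1}''(a_{\lambda_1})\neq0$, because a second attracting petal would need a second critical value in $F(f_{\lambda_1})$. In both cases there is an attracting disk or petal at $a_\lambda$ which moves continuously near $\lambda_1$. Every compact connected neighborhood of $w_{\lambda_1}$ in $U_{\lambda_1}$ is mapped into it by an iterate. Consequently, each compact subset of $U_{\lambda_1}$ lies in $U_\lambda$ for $\lambda$ near $\lambda_1$.

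Let $j\in I(\lambda_1)$. Take a small disk $B$ about $q^j_{\lambda_1}$ such that, for $\lambda$ near $\lambda_1$, the branch $\sigma_\lambda$ of $f_\lambda^{-2}$ fixing $q^j_\lambda$ is a contraction of $B$ into itself. Since $U_{\lambda_1}$ is a Jordan domain, a point $z\in U_{\lambda_1}$ close enough to $q^j_{\lambda_1}$ can be joined to $f_{\lambda_1}^{\circ2}(z)$ in $U_{\lambda_1}\cap B$. So for $\lambda$ near $\lambda_1$ there is a path $\alpha$ in $U_\lambda\cap B$ from $f_\lambda^{\circ2}(z)$ to $z$. The set $\bigcup_{n\geq0}\sigma_\lambda^{\circ n}(\alpha)$ is connected, lies in the Fatou set and accumulates at $q^j_\lambda$. Thus $q^j_\lambda\in\partial U_\lambda$.

\medskip
\textit{Step 3. The conclusion.} By maximality, $I(\lambda)=I(\lambda_1)$ for all $\lambda\in\MM$ in a small disk about $\lambda_1$. At least two indices lie outside $I(\lambda_1)$. Applying Lemma \ref{lem:montel} to them in this disk, we get $\lambda\in\MM$ such that the orbit of $v_\lambda$ lands on a point $q^j_\lambda\notin\overline U_\lambda$. As $\overline U_\lambda$ is forward invariant, the whole orbit misses it. By Theorem \ref{thm:criterion}(b), $J(f_\lambda)$ is a Sierpi\'nski carpet.
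\end{proof}

\subsection{Families with preperiodic critical values}\label{subsec:c1}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(c1)}]
Let $P_\lambda\subset J(f_\lambda)$ be the union of the orbits of the critical values other than $v_\lambda$. Each of these critical values satisfies one and the same preperiodicity relation for uncountably many $\lambda$, and hence for all $\lambda$. So $P_\lambda$ consists of the values of finitely many holomorphic functions of $\lambda$.

By (F5), we may apply Lemma \ref{lem:montel} to two points which stay outside $P_\lambda$ on $W$. Translate the parameter so that $\lambda_*=0$. Then
\[
f_0^{\circ m}(c_0)=q_0\notin P_0\quad\text{and}\quad f_\lambda^{\circ m}(c_\lambda)\not\equiv q_\lambda.
\]
Let $O$ be the finite orbit of $v_0$ under $f_0$. Since $q_0$ is repelling and not in $P_0$, the set $O$ contains no critical point, and $c_0\notin O\cup P_0=\MP(f_0)$.

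\medskip
\textit{Step 1. The return map.} Let $\rho_\lambda=(f_\lambda^{\circ2})'(q_\lambda)$, and let $\Phi_\lambda$ be the Poincar\'e function at $q_\lambda$. It is entire, depends holomorphically on $\lambda$ and satisfies
\[
\Phi_\lambda(0)=q_\lambda,\qquad\Phi_\lambda'(0)\neq0,\qquad\Phi_\lambda(\rho_\lambda u)=f_\lambda^{\circ2}(\Phi_\lambda(u)).
\]
By the last equation, $\Phi_0$ is onto (use Picard's theorem and (F3)) and its critical values lie in $\MP(f_0)$. So $c_0$ has a simple preimage under $\Phi_0$, which is nonzero. By the implicit function theorem, we may rescale $u$ so that $\Phi_\lambda(1)=c_\lambda$ and $\Phi_\lambda'(1)\neq0$ for small $\lambda$.

For $u$ near $1$, put $h_\lambda(u)=\Phi_\lambda^{-1}\circ f_\lambda^{\circ m}\circ\Phi_\lambda(u)$, using the inverse branch which sends $q_\lambda$ to $0$. Then $h_0(1)=0$, $h_\lambda(1)\not\equiv0$, and
\begin{equation}\label{eq:return}
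f_\lambda^{\circ(m+2n)}(\Phi_\lambda(u))=\Phi_\lambda(\rho_\lambda^nh_\lambda(u))\qquad\text{for all }n\geq0.
\end{equation}
The local degree of $h_\lambda$ at $1$ is that of $f_\lambda$ at $c_\lambda$, so it is at least $2$ and independent of $\lambda$. We can therefore fix a closed disk $\Delta\not\ni0$ centered at $1$ with the following properties for all small $\lambda$:
\begin{itemize}
\item in $\Delta$, the point $1$ is the only zero of $h_0$ and the only critical point of $h_\lambda$;
\item $\Phi_\lambda$ is injective near $\Delta$, and $\Phi_\lambda(\Delta)\cap P_\lambda=\emptyset$.
\end{itemize}

\medskip
\textit{Step 2. A parabolic cycle.} Put $H(\lambda,u)=h_\lambda(u)/u$. A point $u\in\Delta$ is fixed by $\rho_\lambda^nh_\lambda$ with multiplier $1$ if and only if
\begin{equation}\label{eq:parabolic}
\partial_uH(\lambda,u)=0\quad\text{and}\quad H(\lambda,u)=\rho_\lambda^{-n}.
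\end{equation}
The first equation does not involve $n$. Since $\partial_uH(0,\cdot)$ has an isolated zero at $1$, its solutions near $(0,1)$ form a nonempty finite union of Puiseux branches $t\mapsto(t^k,u(t))$ with $u(0)=1$. On each branch, $H$ vanishes at $t=0$. It does not vanish identically there: otherwise $u(t)$ would be a multiple zero of $h_{t^k}$, giving $u(t)\equiv1$ and $h_\lambda(1)\equiv0$.

Now $\rho_\lambda^{-n}\to0$ uniformly near $\lambda=0$. By Hurwitz's theorem on one branch, \eqref{eq:parabolic} has solutions $(\lambda_n,u_n)\to(0,1)$. Each is an isolated solution, since on every branch the second equation fails at $t=0$.

Take $n$ large and write $p=m+2n$, $f=f_{\lambda_n}$, $g=f^{\circ p}$. We also drop the index $\lambda_n$ from $\Phi$, $h$ and $\rho$. By \eqref{eq:return}, $a=\Phi(u_n)$ is a fixed point of $g$ with multiplier $1$. If $\lambda_n\notin\Bif$, then $a$ continues holomorphically to a fixed point of $f_\lambda^{\circ p}$ in $J(f_\lambda)$. Its multiplier has modulus at least $1$, and so is identically $1$. This contradicts isolation. Hence $\lambda_n\in W\cap\Bif$.

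\medskip
\textit{Step 3. The basins have disjoint closures.} Put
\[
K=\Phi\big(\{u\in\Delta:\rho^nh(u)\in\Delta\}\big).
\]
Since $1$ is the only zero of $h_0$ in $\Delta$, the set $K$ shrinks to $c_0$ as $n\to\infty$. So for large $n$ it misses $\Phi(\partial\Delta)$, while $g(\partial K)\subset\Phi(\partial\Delta)$. Also $a$ is an interior point of $K$.

Let $U$ be an immediate parabolic basin of $g$ at $a$. We claim that $U\subset K$. If not, there is a path $\gamma$ in $U$ which meets $\partial K$ and starts at a point whose whole $g$-orbit is in $K$. Then $g(\gamma)$ starts in $K$ and leaves $K$, so it meets $\partial K$ too. By induction every $g^{\circ j}(\gamma)$ meets $\partial K$. This is impossible, as $g^{\circ j}\to a$ uniformly on $\gamma$.

Next, as $n\to\infty$, the sets $f^{\circ i}(K)$ with $0<i\leq p/2$ approach $O$ uniformly. For $i<m$ this follows by continuity. Otherwise $i=m+2j$ or $i=m+2j+1$ with $0\leq j\leq n/2$, and by \eqref{eq:return} the set $f^{\circ(m+2j)}(K)\subset\Phi(\rho^{j-n}\Delta)$ is close to $q_0$. Since $c_0\notin O$, for large $n$ we obtain
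\[
f^{\circ i}(\overline U)\cap\overline U=\emptyset\qquad\text{for }0<i\leq p/2.
\]
Any two distinct residues modulo $p$ can be shifted to $0$ and some such $i$. Hence the Fatou components $U_i=f^{\circ i}(U)$, $1\leq i\leq p$, have pairwise disjoint closures. These closures also miss the forward invariant set $P_{\lambda_n}$, because $K$ does.

\medskip
\textit{Step 4. The conclusion.} By (F4), the cycle $U_1,\dots,U_p$ contains a critical value of $f$, which can only be $v_{\lambda_n}$. The critical values of $g$ are the points $f^{\circ i}(v_{\lambda_n})$ with $0\leq i<p$, one in each component of the cycle, together with points of $P_{\lambda_n}$. The local degrees of $g$ are at most $D^p$. So $g$ is admissible and satisfies the hypothesis of Theorem \ref{thm:criterion}(b). Therefore $J(f_{\lambda_n})=J(g)$ is a Sierpi\'nski carpet.
\end{proof}

\begin{thebibliography}{McM00}

\bibitem[ABF21]{ABF21} M. Astorg, A. M. Benini and N. Fagella, \emph{Bifurcation loci of families of finite type meromorphic maps}, arXiv:2107.02663.

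\bibitem[ABF26]{ABF26} M. Astorg, A. M. Benini and N. Fagella, \emph{A universal model for the bifurcations of asymptotic values}, arXiv:2603.15466.

\bibitem[ARS22]{ARS22} M. Alhamed, L. Rempe and D. Sixsmith, \emph{Geometrically finite transcendental entire functions}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 485--527.

\bibitem[Ber93]{Ber93} W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem[BFR15]{BFR15} W. Bergweiler, N. Fagella and L. Rempe-Gillen, \emph{Hyperbolic entire functions with bounded Fatou components}, Comment. Math. Helv. \textbf{90} (2015), 799--829.

\bibitem[BM02]{BM02} W. Bergweiler and S. Morosawa, \emph{Semihyperbolic entire functions}, Nonlinearity \textbf{15} (2002), 1673--1684.

\bibitem[DH84]{DH84} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--1985.

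\bibitem[DH85]{DH85} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem[EE85]{EE85} J.-P. Eckmann and H. Epstein, \emph{Scaling of Mandelbrot sets generated by critical point preperiodicity}, Comm. Math. Phys. \textbf{101} (1985), 283--289.

\bibitem[EL92]{EL92} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[LM97]{LM97} M. Lyubich and Y. Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. \textbf{47} (1997), 17--94.

\bibitem[Ma\~n93]{Man93} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 1--11.

\bibitem[McM00]{McM00} C. T. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000, 1--17.

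\bibitem[Mil93]{Mil93} J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, with an appendix by the author and Tan Lei, Experiment. Math. \textbf{2} (1993), 37--83.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton Univ. Press, 2006.

\bibitem[Moo22]{Moo22} R. L. Moore, \emph{Concerning connectedness im kleinen and a related property}, Fund. Math. \textbf{3} (1922), 232--237.

\bibitem[Mor99]{Mor99} S. Morosawa, \emph{Local connectedness of Julia sets for transcendental entire functions}, in: Nonlinear analysis and convex analysis, World Scientific, 1999, 266--273.

\bibitem[Ros48]{Ros48} P. C. Rosenbloom, \emph{L'it\'eration des fonctions enti\`eres}, C. R. Acad. Sci. Paris \textbf{227} (1948), 382--383.

\bibitem[SY26]{SY26} W. Su and F. Yang, \emph{Sierpi\'nski carpet Julia sets of transcendental entire functions}, arXiv:2609.22740.

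\bibitem[TY96]{TY96} Tan Lei and Y. Yin, \emph{Local connectivity of the Julia set for geometrically finite rational maps}, Sci. China Ser. A \textbf{39} (1996), 39--47.

\bibitem[Why58]{Why58} G. T. Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\end{thebibliography}

\end{document}
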